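\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\def\pg{\mathrm{PG}}
\def\ag{\mathrm{AG}}
\def\gf{\mathrm{GF}}
\def\HH{\mathcal{H}}
\def\NN{\mathcal{N}}
\def\KK{\mathcal{K}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill $\square$\medskip}

\begin{document}

\title{On the number of directions not determined by a large non-extendable affine point set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a set of $q^{n-1}-\eps$ points of $\ag(n,q)$, $n\geq 3$, $q=p^h$, and let $N$ be a set of
directions not determined by $U$. We show that $U$ extends to a set of $q^{n-1}$ points determining no
direction of $N$, unless $N$ lies on a line or a conic, or $|N|\leq(3\eps-2)^2$. For $\eps<p$ we obtain a
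linear bound. For $2\eps\leq p+1$ it is $\max(3\eps,4\eps-5)$, and we construct examples with
$|N|=3\eps$. We also prove a conjecture of De Beule, Sziklai and Tak\'ats on totally reducible hyperplane
sections, and we give an application to partial ovoids.
\end{abstract}

{\bf keywords:} directions in an affine space, stability, lines on surfaces, partial ovoids

{\bf MSC (2020)}: 05B25, 14J70, 51E14, 51E20, 51E21.

\section{Introduction}

Throughout, $q=p^h$ with $p$ prime, and $n\geq 3$. The points at infinity of the affine space $\ag(n,q)$
are called directions, and a point set $U\subset\ag(n,q)$ {\it determines} the directions of the lines
joining two of its points. A set that fails to determine some direction has $q^{n-1}-\eps$ points, with
$\eps\geq0$. Given a set $N$ of directions not determined by $U$, we call $U$ {\it extendable} if it is
contained in a set of $q^{n-1}$ points which determines no direction of $N$.

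For the plane, Sz\H{o}nyi \cite{Sz} proved extendability when $\eps<\sqrt q/2$ and $|N|>(q+1)/2$. In higher
dimension there is the following theorem of De Beule and G\'acs \cite{DBG} (for $n=3$) and Ball
\cite{Ball}.

\begin{theo}\label{th:DBG}
Let $p$ be odd and $h>1$. If $\eps=2$ and $|N|\geq p+2$, then $U$ is extendable.
\end{theo}

De Beule, Sziklai and Tak\'ats \cite{DST} asked for a similar result with $\eps>2$. They described $N$ for
non-extendable sets in two cases.

\begin{theo}[\cite{DST}]\label{th:DST}
Suppose that $U$ is not extendable. If $\eps=2$, then $N$ lies on a conic, or consists of at most
$(q+3)/2$ collinear points. If $n=3$ and $\eps<p$, then $N$ lies on a curve of degree
$\eps^4-2\eps^3+\eps$.
\end{theo}

The special case where $n=3$, $\eps=2$, $q$ is odd and $N$ is a whole conic corresponds to maximal partial
ovoids of size $q^2-1$ of $\mathrm{Q}(4,q)$. Bamberg and Mattheus \cite{BM} recently showed that these exist
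only for $q\in\{3,5,7,11\}$. For $\eps\geq3$ we know of no improvement of Theorem~\ref{th:DST}.

We show that lines and conics are the only curves that matter, for all $n$, $q$ and $\eps$. If $U$ is not
extendable and $N$ lies on no line or conic, then $|N|\leq(3\eps-2)^2$. The bound drops to $11\eps-18$ for
$\eps<p$, and to $\max(3\eps,4\eps-5)$ for $2\eps\leq p+1$ (Theorem~\ref{main}). There are examples with
$|N|=3\eps$ (Theorem~\ref{example}), so the last bound is exact for $\eps=3,4,5$ and always within a
factor $4/3$ of the best possible one. We have not been able to decide whether $3\eps$ is the true bound, nor
whether a linear bound holds for $\eps\geq p$.

We also extend Theorem~\ref{th:DBG} to all $\eps<q^{n-1}/2$ (Theorem~\ref{frob}), and prove the conjecture
on hypersurfaces made in \cite{DST} (Theorem~\ref{tri}). The last section contains an application to
partial ovoids.

\section{The main result}

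Identify $\ag(n,q)$ with $V=\gf(q)^n$, and represent directions by non-zero vectors. Let $K$ be the
algebraic closure of $\gf(q)$. Irreducibility always refers to $K$. Let $V^*$ be the space of linear forms on
$V$ with coefficients in $K$, and put $\alpha^\perp=\{x\in V^*:x(\alpha)=0\}$.

Let $|U|=q^{n-1}-\eps$ with $\eps\geq1$, and let $N\neq\emptyset$. For $\alpha\in N$, exactly $\eps$ lines of
direction $\alpha$ miss $U$. We call them {\it holes} and denote their set by $\HH_\alpha$. A form
$x\in\alpha^\perp$ takes a constant value $x(\ell)$ on each $\ell\in\HH_\alpha$. The polynomial in the
first lemma is the one introduced in \cite{DST}.

\begin{lemma}\label{redei}
Let $2\eps<q^{n-1}$. There is a form $f(T,x)$ of degree $\eps$ on $K\oplus V^*$, monic in $T$, such that
\begin{equation}\label{eq:f}
f(T,x)=\prod_{\ell\in\HH_\alpha}(T-x(\ell))\qquad\mbox{for all }\alpha\in N,\ x\in\alpha^\perp .
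\end{equation}
If $f$ has a linear factor, then a point can be added to $U$ without determining a direction of $N$. If $f$
is a product of linear factors, then $U$ is extendable.
\end{lemma}

\begin{proof}
Write $\prod_{u\in U}(1-x(u))^{-1}=\sum_{k\geq0}f_k(x)$ with $f_k$ homogeneous of degree $k$, and put
$f=\sum_{k\leq\eps}f_kT^{\eps-k}$. For $x\in\alpha^\perp$, only powers of $q$ occur as exponents of $T$ in
$\prod_{v\in V/\langle\alpha\rangle}(T-x(v))$. Hence, on $\alpha^\perp$, the product
$\prod_{u\in U}(1-x(u))\prod_{\ell\in\HH_\alpha}(1-x(\ell))$ equals $1$ up to terms of degree at least
$q^{n-1}-q^{n-2}>\eps$. This gives (\ref{eq:f}).

The monic irreducible factors of $f$ are distinguished by their restrictions to $\alpha^\perp$. Both $f$
and these restrictions are defined over $\gf(q)$, so the factors are too. Thus a linear factor has the form
$T-x(v)$ with $v\in V$. By (\ref{eq:f}), $v$ lies on a hole of each direction of $N$, and different factors
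give different holes.
\end{proof}

For a function $g:V\to K$ put $\Lambda(g)=-\sum_{u\in U}g(u)$.

\begin{lemma}\label{moments}
Let $\alpha\in N$, and let $\xi,\eta:V\to K$ be additive maps vanishing on the line $\langle\alpha\rangle$.
If $(j+1)(k+1)<q^{n-1}$, then $\Lambda(\xi^j\eta^k)=\sum_{\ell\in\HH_\alpha}\xi(\ell)^j\eta(\ell)^k$.
\end{lemma}

\begin{proof}
We must show that $\xi^j\eta^k$ has sum zero on $V/\langle\alpha\rangle$. Let $S$ be the sum of all the
$p$-adic digits $j_i$ and $k_i$ of $j$ and $k$. Then $\xi^j\eta^k$ is a product of $S$ additive maps, so it
is a polynomial of degree at most $S$ in $h(n-1)$ coordinates over $\gf(p)$. Since $p^{c/(p-1)}\leq c+1$ for
$0\leq c\leq p-1$, we have
\[p^{S/(p-1)}\leq\prod(j_i+1)\prod(k_i+1)\leq(j+1)(k+1)<p^{h(n-1)}.\]
So $S<(p-1)h(n-1)$, and the sum vanishes.
\end{proof}

\begin{definition}
A hyperplane is a {\em TRI hyperplane} (totally reducible intersection) of a hypersurface of degree $d$ in
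$\pg(n,K)$ if it meets the hypersurface in $d$ distinct subspaces of dimension $n-2$.
\end{definition}

We shall work in three dimensions. Let $W$ be a general $3$-dimensional subspace of $V^*$, and let $g$ be an
irreducible factor of $f$ of degree $d$. By (\ref{eq:f}), $g$ is separable in $T$. Bertini's theorem
\cite[Th\'eor\`eme 6.3]{Jou}, applied to the projection $(T,x)\mapsto x$, shows that $g$ stays irreducible on
$K\oplus W$. It defines there a surface $G\subset\pg(3,K)$ of degree $d$, which misses the point $P=(1,0)$.
The directions $\alpha\in N$ give distinct TRI planes $K\oplus(\alpha^\perp\cap W)$ of $G$ through $P$, and
these belong to a pencil only if $N$ is collinear.

The next argument is classical, see e.g. \cite{Kol}.

\begin{lemma}\label{ruled}
Let $G\subset\pg(3,K)$ be an irreducible surface of degree at least $3$ which contains infinitely many lines
and is not a cone. Fix an irreducible complete curve of lines of $G$, and call a line of $G$ a
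{\em directrix} if it meets all its members. Then there are at most two directrices, and every TRI plane
contains one.
\end{lemma}

\begin{proof}
The members cover $G$. Each of them meets one of the finitely many lines of $G$ in a given TRI plane, so by
irreducibility one of these lines is a directrix. If two directrices met, then all members would lie in their
plane or all would pass through their common point. If three directrices were pairwise skew, then all members
would lie on a quadric.
\end{proof}

\begin{cor}\label{finite}
Let $G$ be an irreducible surface of degree at least $3$ and let $P\notin G$. If the TRI planes through $P$
do not belong to a pencil, then $G$ contains only finitely many lines.
\end{cor}

\begin{proof}
If $G$ is a cone, then every TRI plane contains the vertex, so those through $P$ belong to a pencil. In the
situation of Lemma~\ref{ruled}, at most two TRI planes contain $P$.
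\end{proof}

We need the theorem of Monge and Salmon, in the form proved for characteristic $p$ by Voloch \cite{Vol} and
Koll\'ar \cite{Kol}.

\begin{theo}\label{salmon}
Let $G\subset\pg(3,K)$ be an irreducible surface of degree $d$, $3\leq d<p$, containing finitely many lines.
Then at a general point of $G$ no line meets $G$ with multiplicity at least $4$, and $G$ contains at most
$d(11d-18)$ lines.
\end{theo}

For smooth curves the following count is standard, see \cite[Proposition 4.2]{BS}.

\begin{lemma}\label{flex}
Let $3\leq d<p$ and let $\gamma$ be a ternary form of degree $d$. Suppose that the surface $T^d=\gamma$ is
irreducible and not a cone. Then at most $3d$ lines meet the curve $\gamma=0$ in exactly one point.
\end{lemma}

\begin{proof}
The point in question lies on every component of the curve. As the surface is not a cone, we may therefore
assume that some component $C$ has degree $e\geq2$. If $e=2$, then there is a second component $C'$, since the
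surface is irreducible. Each of our lines is tangent to $C$ at a point of $C\cap C'$, so there are at most
$2d$ of them.

Let $e\geq3$. A branch of $C$ meets a general line through its centre with some multiplicity $j_1$, and its
tangent with multiplicity $j_2>j_1$. As $e<p$, the Pl\"ucker inequality \cite[Section 1]{SV} and the genus
formula give
\[\sum_{\rm branches}(j_1+j_2-3)+6\sum_{\rm points}\delta\ \leq\ 3e(e-2),\]
where $\delta\geq\binom m2$ at a point of multiplicity $m$. Suppose that such a point lies on $k\geq1$ of our
lines. For each of them, the sum of $j_2-j_1$ over the branches tangent to it is $e-m>0$. So $k\leq m$, and the
point contributes at least $k(e-m)-m+3m(m-1)\geq k(e-2)$ to the left hand side. Hence there are at most $3e$
lines.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{key}
Let $G\subset\pg(3,K)$ be an irreducible surface of degree $d\geq3$, where $2d\leq p+1$. Let $P\notin G$,
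and let $\NN$ be a finite set of TRI planes through $P$, not contained in a pencil. Then
$|\NN|\leq\max(3d,4d-5)$.
\end{lemma}

\begin{proof}
Assume that $|\NN|\geq4d-4$. We show that $G$ has an equation $T^d=\gamma$.

Projecting from $P$, we view $\NN$ as a set of lines in a plane. Take affine coordinates $s,t$ in this plane
with a general line at infinity, so that no two lines of $\NN$ are parallel. We use affine changes of $s,t$
freely. The equation $g(T,s,t)$ of $G$ has total degree $d$ and is monic in $T$. Let $z_1,\dots,z_d$ be its
roots, as algebraic functions of $s,t$. Subscripts $T,s,t,u,v$ on $g$, $z$ and $\lambda$ denote partial
derivatives.

\smallskip
{\it Step 1: a symmetric matrix.}
The map $A\mapsto g\,\partial_TA-g_TA$ sends $T^k$ to a polynomial with leading term $(k-d)T^{k+d-1}$. As
$d<p$, for $u,v\in\{s,t\}$ there are unique polynomials $A_{uv}$ and $R_{uv}$ with
\begin{equation}\label{eq:R}
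gg_{uv}-g_ug_v=g\,\partial_TA_{uv}-g_TA_{uv}+R_{uv},\quad \deg_TA_{uv}\leq d-1,\ \deg_TR_{uv}\leq d-2 .
\end{equation}
This is Hermite's reduction, and it is unique over any $K$-algebra of coefficients. The total degree of
$R_{uv}$ is at most $2d-2$, and $R=(R_{uv})$ transforms like a symmetric bilinear form. Dividing
(\ref{eq:R}) by $g^2$ gives
\begin{equation}\label{eq:res}
\frac{R_{uv}}{g^2}=-\sum_i\frac{(z_i)_{uv}}{T-z_i}
+\partial_T\Big(\sum_i\frac{(z_i)_u(z_i)_v}{T-z_i}-\frac{A_{uv}}g\Big).
\end{equation}
So the residue of $R/g^2$ at $T=z_i$ is minus the Hessian matrix of $z_i$. Moreover, by (\ref{eq:res}) and
uniqueness, a linear relation satisfied by the second derivatives of all the roots is also satisfied by the
$R_{uv}$. We record two instances.

(i) If $s=0$ is a line of $\NN$, then $R_{tt}=0$ on it, since the roots of $g(T,0,t)$ are linear in $t$.

(ii) If $g$ is replaced by a separable monic product of forms in $T-c,s,t$, for various constants $c$, then
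$sR_{su}+tR_{tu}=0$ for $u\in\{s,t\}$, by Euler's identity for the roots. In this case $\det R=0$, and
$R_{st}=0$ on $s=0$.

The part of $R$ of degree $2d-2$ is the matrix attached to the leading form of $g$, to which (ii) applies.
In particular $\deg\det R\leq4d-5$.

\smallskip
{\it Step 2: restriction to a line.}
Let $s=0$ be a line of $\NN$. Let $l_1(t),\dots,l_d(t)$ be the roots of $g(T,0,t)$, and put
$D_i=\prod_{j\neq i}(l_i-l_j)$. This has degree $d-1$, since the line at infinity is general. Let $a(T,t)$ and
$b(T,t)$ be the restrictions of $R_{st}$ and $R_{ss}$ to the line. By (ii), $\deg a\leq2d-3$. Substituting
$T=l_i$ and $s=0$ in (\ref{eq:R}), we find
\[a(l_i,t)=D_ia_i,\qquad\mbox{where } a_i=(A_{st}+l_i'g_s)(l_i,0,t).\]
Thus $a_i$ is a polynomial of degree at most $d-2$.

Suppose that the origin lies on $m\geq2$ lines of $\NN$. We claim that $t^{m-2}$ divides $a$ and every
$a_i$. By Hensel's lemma, $g=\prod_cg^{(c)}$ over $K[[s,t]]$, where $g^{(c)}$ is monic and congruent to
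$(T-c)^{e_c}$ modulo $(s,t)$, with distinct constants $c$. On each of the $m$ lines, $g^{(c)}$ is a product of
linear factors, so it agrees there with its homogeneous part of degree $e_c$ in $T-c,s,t$. Let $g^0$ be the
product of these homogeneous parts. Then $g-g^0$ is divisible by the product of the equations of the $m$ lines.
So on $s=0$ we have $g=g^0$, while $g_s\equiv g^0_s$ and $g_{st}\equiv g^0_{st}$ modulo $t^{m-2}$. By
uniqueness in (\ref{eq:R}), the polynomials $a$ and $a_i$ are congruent modulo $t^{m-2}$ to those attached to
$g^0$, which vanish by (ii). This proves the claim.

\smallskip
{\it Step 3: the Hessians of the roots are proportional.}
Write $a=\sum a^{(k)}T^k$ and $b=\sum b^{(k)}T^k$. A minor $a^{(j)}b^{(k)}-a^{(k)}b^{(j)}$ has degree at most
$4d-6$. If another line of $\NN$ has direction $(1,\kappa)$, then by (i) we have $b+2\kappa a=0$ at the point
where it meets $s=0$. So the minor vanishes at a point lying on two lines. At a point on $m\geq3$ lines $b$
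vanishes, and by Step 2 the minor vanishes to order at least $m-1$. This gives at least $|\NN|-1\geq4d-5$ zeros,
so the minor is zero.

Consider the matrix with three rows formed by the coefficients of $R_{ss}$, $R_{st}$, $R_{tt}$ with respect to
$T$. We have shown that its rank is at most one on every line of $\NN$. Its $2\times2$ minors have degree at most
$4d-5$, so they vanish identically. Thus $R=\rho\,\Phi$ with $\rho\in K(s,t)[T]$ and $\Phi$ a matrix over
$K(s,t)$. Taking residues, we see that the Hessian of each root is a multiple of $\Phi$.

These Hessians are non-singular. Indeed, let $Y\neq0$ be in the kernel of the Hessian $z''$ of a root $z$.
Differentiating $z''(Y,Y)=0$ along $Y$ gives $z'''(Y,Y,Y)=0$, contrary to Corollary~\ref{finite} and
Theorem~\ref{salmon}. Hence $\det R\neq0$. As its degree is at most $4d-5$, there is a line $L\in\NN$ on which
$\det R=-a^2$ is not zero. For this line some $a_i$ is non-zero, because $\deg_Ta<d$. By Step 2,
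\begin{equation}\label{eq:rich}
\sum(m-2)\leq d-2,
\end{equation}
where the sum runs over the points of $L$ lying on $m\geq2$ lines of $\NN$.

\smallskip
{\it Step 4: an approximate symmetry along each line.}
Let $s=0$ be any line of $\NN$. The roots of $g$ lie in $K(t)[[s]]$. We claim that for any two roots
$z,\tilde z$ there is a map $\tau:T\mapsto\lambda_0T+l(s,t)$, with $\lambda_0\in K^*$ and $\deg l\leq1$, such that
\begin{equation}\label{eq:tau}
\tilde z\equiv\tau(z)\pmod{s^p}.
\end{equation}

By Step 3, $\tilde z''=\lambda z''$ for some $\lambda\neq0$. The symmetry of third derivatives gives
$\lambda_sz_{tu}=\lambda_tz_{su}$. So $\lambda_s=\lambda_t=0$, that is, $\lambda\in K(t^p)((s^p))$.

Write $z=l^*(s,t)+c(t)s^k+\cdots$ with $\deg l^*\leq1$ and $k\geq1$ maximal. Then $g(l^*,s,t)$ is a non-zero
polynomial of degree at most $d$, and its lowest term in $s$ is $-cD_is^k$, where $z=z_i$. So $k\leq d$, and the
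rational function $c\neq0$ has degree at most $d-1$. If $k=1$, then $c$ is not constant and $z_{st}$ is a
unit. If $k\geq2$, then $s$ divides $z_{st}$, and the order of $z''$ in $s$ is $k-2$, attained by $z_{ss}$.
Define $\tilde k$ and $\tilde c$ in the same way for $\tilde z$. The order of $\lambda$ is a multiple of $p$,
so it is zero, and $\tilde k=k$. Let $\lambda(t)\in K(t^p)$ be the constant term of $\lambda$. Then
$\tilde c\,'=\lambda(t)c'$ if $k=1$, and $\tilde c=\lambda(t)c$ if $k\geq2$.

Take a general $t_0\in K$ and put $\lambda_0=\lambda(t_0)$. Modulo $(t-t_0)^p$, the function
$\tilde c-\lambda_0c$ is congruent to a constant, which is zero if $k\geq2$. Its degree is at most $2d-2<p$, so
it equals this constant. Hence $\lambda\equiv\lambda_0\pmod{s^p}$. Now $\tilde z-\lambda_0z$ is linear modulo
$s^2$, and its second derivative with respect to $s$ is divisible by $s^p$. This proves (\ref{eq:tau}).

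\smallskip
{\it Step 5: the symmetry is exact.}
Fix $j\neq1$, and let $\tau$ be given by (\ref{eq:tau}) for the line $L$ and the roots $z_1,z_j$. The polynomial
$D_1D_j$ vanishes at no more than $2d-3$ points of $L$. By (\ref{eq:rich}), at most $3d-5$ other lines of $\NN$
pass through these points. So at least $d$ lines $L'\in\NN$ meet $L$ in a point where $z_1$ and $z_j$ are simple
roots, and hence power series.

Let $\mathfrak m$ be the maximal ideal of such a point, and let $\tau'$ be given by (\ref{eq:tau}) for $L'$ and
the same two power series. Then $\tau(z_1)\equiv\tau'(z_1)\pmod{\mathfrak m^p}$. If $\tau\neq\tau'$, this makes
$z_1$ congruent to a linear polynomial $l$ modulo $\mathfrak m^p$. Then $g(l,s,t)\in\mathfrak m^p$, so
$g(l,s,t)=0$, which is impossible. Hence $\tau'=\tau$. It follows that $g(\tau(T),s,t)$ vanishes on $G$ to order
at least $p$ along each of $d+1$ distinct lines. Since $(d+1)p>d^2$, B\'ezout's theorem shows that $\tau$
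preserves $G$. So $\tau$ permutes the roots, and $\tau(z_1)=z_j$ by (\ref{eq:tau}).

The mean of the roots is a linear polynomial, and after subtracting it from $T$ we may assume that it is zero.
As $\tau$ fixes the mean, it is multiplication by a constant $\lambda_j$. Put $\lambda_1=1$. The $d$ constants
$\lambda_j=z_j/z_1$ are permuted by multiplication with any of them, so they are the $d$-th roots of unity. Thus
$G$ has an equation $T^d=\gamma$. On each line of $\NN$ the form $\gamma$ is a non-zero $d$-th power, so
Corollary~\ref{finite} and Lemma~\ref{flex} give $|\NN|\leq3d$.
\end{proof}

We can now prove the main theorem.

\begin{theo}\label{main}
Let $n\geq3$, $q=p^h$ and $\eps\geq1$. Let $U\subset\ag(n,q)$, $|U|=q^{n-1}-\eps$, and let $N$ be a set of
directions not determined by $U$. Suppose that $U$ is not extendable, and that $N$ lies neither on a line nor on
an irreducible (planar) conic. Then $\eps\geq3$ and
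\begin{itemize}
\item[(a)] $|N|\leq(3\eps-2)^2$;
\item[(b)] $|N|\leq11\eps-18$ if $\eps<p$;
\item[(c)] $|N|\leq\max(3\eps,4\eps-5)$ if $2\eps\leq p+1$.
\end{itemize}
The only exception to the assertion $\eps\geq3$ is $q=2$, $n=3$, $\eps=2$, where (a) still holds.
\end{theo}

\begin{proof}
There are fewer than $2q^{n-1}$ directions. If $2\eps\geq q^{n-1}$, then $\eps\geq p$ and
$|N|<4\eps\leq(3\eps-2)^2$, and $\eps=2$ occurs only for $q=2$, $n=3$. So let $2\eps<q^{n-1}$. By
Lemma~\ref{redei}, $f$ has an irreducible factor $g$ of degree $d\geq2$.

Suppose that $d=2$; here we argue as in \cite{DST}. For $\alpha\in N$ we have $g=l_1l_2+x(\alpha)l_3$ with linear
forms $l_i$. So the quadric $g=0$ is a cone, with possibly empty vertex, over an irreducible conic or over a
non-singular quadric surface. Every TRI hyperplane contains the vertex. In the first case the TRI hyperplanes
through $(1,0)$ belong to a pencil, so $N$ is collinear. In the second case they correspond to the tangent planes
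of the surface through a point off it, so $N$ lies on an irreducible conic.

Hence $3\leq d\leq\eps$. Let $W$, $G$ and $P$ be as above. Part (c) follows from Lemma~\ref{key}. By
Corollary~\ref{finite}, $G$ contains finitely many lines. Two planes through $P$ share no line of $G$, so $G$
contains at least $d|N|$ lines, and (b) follows from Theorem~\ref{salmon}.

For (a), suppose that $|N|>(3\eps-2)^2$. Then $q^{n-1}>(3\eps-2)^2/2\geq(3\eps/2)^2$, so Lemma~\ref{moments}
applies whenever $j+k\leq3\eps-2$. For $j<\eps$, the $j$-th power sum of the roots of $f(T,x)$ equals
$\Lambda(x^j)$, since these two forms of degree $j$ in $x$ agree on $|N|>j$ hyperplanes.

Choose a general basis $X,Y,Z$ of $W$. For $(a,b)\in K^2$ put $\xi=X-aZ$ and $\eta=Y-bZ$. For $x\in W$ let $f_x$
be the function $v\mapsto f(x(v),x)$ on $V$. Consider the conditions
\begin{equation}\label{eq:Z}
\Lambda(f_x\,\xi^j\eta^k)=0\qquad\mbox{for all }x\in\langle\xi,\eta\rangle\mbox{ and }j+k\leq2\eps-2 .
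\end{equation}
They are polynomial equations of degree at most $3\eps-2$ in $(a,b)$, so they have at most $(3\eps-2)^2$ isolated
solutions. By Lemma~\ref{moments} and (\ref{eq:f}), each $\alpha\in N$ gives a solution, with
$\langle\xi,\eta\rangle=\alpha^\perp\cap W$, for which $f(T,\xi)$ and $f(T,\eta)$ have no repeated roots. One of
these solutions is not isolated, so there are infinitely many solutions with the same property.

Take such a solution. Let $b_i$ and $c_k$ be the roots of $f(T,\xi)$ and $f(T,\eta)$, and let $L_i(\xi)$ and
$M_k(\eta)$ be the corresponding Lagrange interpolation polynomials. Put $w_{ik}=\Lambda(L_iM_k)$. Dividing a
polynomial $E(\xi,\eta)$ of degree at most $3\eps-2$ by $f_\xi$ and $f_\eta$, we get from (\ref{eq:Z}) that
$\Lambda(E)=\sum w_{ik}E(b_i,c_k)$. For $x=u\xi+v\eta$ and $E=f_xL_iM_k$ this reads
\[w_{ik}\,f(ub_i+vc_k,\,u\xi+v\eta)=0\qquad\mbox{for all }u,v\in K.\]
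By the power sum identity, $\sum_kw_{ik}=\Lambda(L_i)=1$. So for each $i$ some $w_{ik}$ is non-zero, and $f$
splits into linear factors on $K\oplus\langle\xi,\eta\rangle$. Thus infinitely many planes through $P$ contain
lines of $G$, a contradiction.
\end{proof}

Next we generalize Theorem~\ref{th:DBG}. Part (a) below reduces to it for $\eps=2$ and $p$ odd. Like \cite{DBG},
it exploits the special shape of power sums of exponent $1$ modulo $p$. No assumption is made on the position of
$N$, so this also bounds $|N|$ in the two exceptional cases of Theorem~\ref{main}. A {\it secant} of $N$ is a line
containing at least two of its points.

\begin{theo}\label{frob}
Let $|U|=q^{n-1}-\eps$ with $1\leq\eps<q^{n-1}/2$. Each of the following conditions implies that $U$ is extendable:
\begin{itemize}
\item[(a)] $|N|\geq Q(\eps-1)+2$, where $Q$ is the least power of $p$ exceeding $\eps$;
\item[(b)] some point of $N$ lies on more than $p(\eps-1)$ secants of $N$.
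\end{itemize}
\end{theo}

\begin{proof}
(a) Let $z_1,\dots,z_\eps$ be the roots of $f(T,x)$. For $0\leq j<\eps$, the forms $\sum z_i^{jQ+1}$ and
$\Lambda(x^{jQ+1})$ agree on each $\alpha^\perp$, by Lemma~\ref{moments} with $\xi=x^Q$ and $\eta=x$. Their degree
is less than $|N|$, so they are equal. Choose $x_0\in V^*$ at which the roots are distinct, and expand the roots as
power series at $x_0$, with maximal ideal $\mathfrak m$. Every $Q$-th power is constant modulo $\mathfrak m^Q$, so
\[\sum_iz_i(x_0)^{jQ}z_i\equiv\Lambda(x_0^{jQ}x)\pmod{\mathfrak m^Q},\qquad0\leq j<\eps .\]
The right hand sides are linear in $x$. Solving this Vandermonde system gives linear forms $l_i$ with
$z_i\equiv l_i\pmod{\mathfrak m^Q}$. Then $f(l_i(x),x)$ lies in $\mathfrak m^Q$ and has degree at most $\eps<Q$,
so it is zero. Hence $f=\prod(T-l_i)$, and Lemma~\ref{redei} applies.

(b) By Lemma~\ref{redei} and induction on $\eps$, it is enough to find one linear factor of $f$ on $K\oplus W$.
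Let $\alpha$ be the given point, and assume that the hole $\ell_1$ of
$\HH_\alpha=\{\ell_1,\dots,\ell_\eps\}$ contains the origin. Choose a point $\beta\in N\setminus\{\alpha\}$ on each
secant through $\alpha$. Take a general basis $X,Y$ of $\alpha^\perp\cap W$, and $Z\in W$ with $Z(\alpha)=1$. Then
$\beta^\perp\cap W$ is spanned by forms $x_t=X+tY$ and $y=Z-\kappa Y$, and different $\beta$ give different $t$.
Put
\[L_t=\prod_{i\geq2}(x_t-x_t(\ell_i)),\qquad D(t)=L_t(\ell_1),\qquad A_k(t)=\Lambda(Z^{p^k}L_t)\quad(k\geq0).\]
The polynomials $D\neq0$ and $A_k$ have degree at most $\eps-1$.

Lemma~\ref{moments} for $\alpha$ gives $\Lambda(Y^{p^k}L_t)=0$. Let $t$ belong to $\beta$. By (\ref{eq:f}), $x_t$
takes the same multiset of values on $\HH_\beta$ as on $\HH_\alpha$. Choose $\ell\in\HH_\beta$ with $x_t(\ell)=0$.
Lemma~\ref{moments} for $\beta$ gives
\begin{equation}\label{eq:Ak}
A_k(t)=\Lambda(y^{p^k}L_t)=y(\ell)^{p^k}D(t).
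\end{equation}
So $A_{k+1}D^{p-1}-A_k^p$ has more than $p(\eps-1)$ roots, and is zero. Therefore $(A_0/D)^{p^k}=A_k/D$ has
degree less than $\eps$ for every $k$, and $A_0/D$ is a constant $c$.

At least $\eps$ of the points $\beta$ have $D(t)\neq0$. For these, (\ref{eq:Ak}) gives $y(\ell)=c$, so
$x(\ell)=c\,x(\alpha)$ for all $x\in\beta^\perp\cap W$. The form $f(c\,x(\alpha),x)$ of degree $\eps$ thus
vanishes on $\eps$ subspaces $\beta^\perp\cap W$, and also on $\alpha^\perp\cap W$. So it vanishes on $W$, and
$T-c\,x(\alpha)$ is the required factor.
\end{proof}

\section{A construction}

We now construct sets $U$ whose polynomial $f$ defines a Fermat surface. We first solve the problem with integer
multiplicities and then turn the solution into a set. This strategy is familiar from design theory \cite{Wil,Kee},
and the products used in the second step are the switching components of discrete tomography.

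\begin{theo}\label{example}
Let $\eps\geq3$ and $p\equiv1\pmod{2\eps}$, and let $q=p^h$, where $h$ is a sufficiently large multiple of $3$. For
each $n\geq3$ there are a set $N$ of $3\eps$ directions, lying on no line or conic, and a set $U$ of $q^{n-1}-\eps$
points of $\ag(n,q)$ which is maximal among the sets determining no direction of $N$.
\end{theo}

\begin{proof}
Let $M$ and $M'$ be the sets of solutions in $\gf(p)$ of $\eta^\eps=1$ and of $\zeta^\eps=-1$. For
$\{i,j,k\}=\{1,2,3\}$, $i<j$, and $\zeta\in M'$, we put the direction $e_i-\zeta e_j$ into $N$, and we prescribe as
its holes the lines through the points $\eta e_k$, $\eta\in M$. A point on holes of two directions $e_1-\zeta e_2$
has first coordinate $0$, so it is on no hole of direction $e_2-\zeta e_3$. Hence any set with these holes is
maximal.

Let $r=p^3$, let $\omega$ generate $\gf(r)$ over $\gf(p)$, and put $\psi(v)=v_1+\omega v_2+\omega^2v_3$. The planes
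on which $\psi$ is constant determine no direction of $N$. So we may take $n=3$, as the parallel solids can be filled
with such planes. We identify integer valued functions with elements of the integral group ring. Call such a function
{\it admissible} if, for each $\alpha\in N$, it has sum $1$ on the prescribed holes and sum $0$ on the other lines of
direction $\alpha$.

\smallskip
{\it Step 1: there is an admissible function $w$ on $\gf(p)^3$.}
Let $\mathcal R$ be the ring of elements of $\ZZ[\gf(p)]$ invariant under multiplication of $\gf(p)$ by $M$. It
contains $m=\sum_{M}[\eta]$ and $a=m-\sum_{M'}[\zeta]$. The map $[k]\mapsto\sum_{i<p}(ky)^i/i!$ identifies
$\mathcal R/p\mathcal R$ with the subring of $\gf(p)[y]/(y^p)$ generated by $y^\eps$. The image
$2\eps y^\eps/\eps!+\cdots$ of $a$ generates this subring. So $\ZZ[a]$ has finite index $c$ in $\mathcal R$, with $c$
prime to $p$, and $cm=\Psi(a)$ for an integer polynomial $\Psi$.

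Let $a_i,m_i$ be the copies of $a,m$ on the $i$-th axis, and put $w_1=\Psi(a_1+a_2+a_3)$. Projection along
$e_i-\zeta e_j$ is a ring homomorphism which annihilates $a_i+a_j$, so it gives $w_1$ and $cm_k$ the same image. Thus
the line sums of $w_1$ are $c$ times the required ones. Let $w_2$ have the Fourier coefficients of $p^3w_1/c$ at the
characters which are trivial on some $\alpha\in N$, and coefficient zero at the others. These coefficients are
algebraic integers and are compatible with Galois conjugation, so $w_2$ is integer valued by Fourier inversion. Its
line sums are $p^3$ times the required ones. A suitable integer combination $w$ of $w_1$ and $w_2$ is admissible, and
it remains admissible as a function on $\gf(q)^3$.

\smallskip
{\it Step 2: separating the positive terms.}
Write $w=\sum_i\sigma_i[u_i]$ with $\sigma_i=\pm1$, where terms of opposite sign sit at different points. For each
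$\alpha\in N$, and on each line of direction $\alpha$, arrange the terms in pairs of opposite sign, leaving a single
positive term on each hole. Give each pair and each single term its own scalar $t\in\gf(q)$. As $h$ is large, we can
take these scalars, together with $1$ and a further scalar $t_0$, linearly independent over $\gf(r)$. For the pair or
single term of direction $\alpha$ containing $i$, with positive member $i^+$ and scalar $t$, put
$u_{i\alpha}=u_{i^+}+t\alpha$. Then
\[w'=w-\sum_i\sigma_i[u_i]\prod_{\alpha\in N}\big([0]-[u_{i\alpha}-u_i]\big)\]
is admissible. Its terms are indexed by the pairs $(i,J)$ with $\emptyset\neq J\subseteq N$. The term $(i,J)$ has sign
$\sigma_i(-1)^{|J|+1}$ and sits at $u_i+\sum_{\alpha\in J}(u_{i\alpha}-u_i)$. If $i$ and $i'$ are paired for $\alpha$,
then the terms $(i,\{\alpha\})$ and $(i',\{\alpha\})$ cancel, and we delete them.

We claim that no two remaining positive terms $(i,J)$, $(i',J')$ differ by a $\gf(q)$-multiple of a vector of
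$\gf(r)^3$; in particular they sit at different points. Otherwise the vectors occurring as coefficients of $1$ and of
the scalars $t$ in the difference are all proportional. So the summands $t\alpha$ cancel for all
$\alpha\in J\cup J'$ but at most one. If $i=i'$, then $J$ and $J'$ differ in one element, so the signs are opposite.
If $i\neq i'$ and nothing cancels, then $J=J'=\{\alpha\}$ and $u_i,u_{i'}$ lie on different holes, so the coefficient
$u_i-u_{i'}$ of $1$ is not proportional to $\alpha$. Finally, if $i\neq i'$ and $t\alpha$ cancels, then $i$ and $i'$ are
paired for $\alpha$ and for no other direction. Then $J=J'=\{\alpha,\beta\}$ for some $\beta$, and again the signs are
opposite. This proves the claim.

\smallskip
{\it Step 3: the set $U$.}
Let $E_j=\{v\in\gf(r)^3:\psi(v)=j\}$ for $j=0,1$, and let $\pi$ be the plane $\psi=t_0$. For the point $y$ of a
remaining positive term put $c_y=t_0-\psi(y)\neq0$. The subsets $y+c_yE_1$ of $\pi$ are pairwise disjoint. Indeed,
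$y+c_ye=y'+c_{y'}e'$ gives $e=e'$, by comparing the coefficients of $t_0$, and then $y-y'$ is a multiple of $e$.

In $\pi$, replace each set $y+c_yE_1$ by $y+c_yE_0$, which is its translate by a multiple of $\alpha$ for every
$\alpha\in N$. The resulting set $U_0$ meets each line with direction in $N$ exactly once, and contains all the points
$y$. Subtracting $w'$ from the characteristic function of $U_0$, we get a non-negative integer function with sum $0$ on
the prescribed holes and sum $1$ on the other lines with direction in $N$. It is the characteristic function of the
required set $U$.
\end{proof}

\section{Totally reducible intersections}

It was conjectured in \cite{DST} that an irreducible hypersurface of degree $d>2$ has at most $r(d,n)$ TRI hyperplanes,
with $r(d,n)$ independent of $q$, unless it is a cone with a base in a space of dimension at most $3$. We prove this with
a bound that does not depend on $n$ either. As in Lemma~\ref{redei}, a hypersurface which is irreducible over $\gf(q)$ and
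has a TRI section split over $\gf(q)$ is irreducible over $K$.

\begin{theo}\label{tri}
Let $F\subset\pg(n,K)$ be an irreducible hypersurface of degree $d\geq3$ with more than $d^6/(d-1)$ TRI hyperplanes.
Then $F$ is a cone over a plane curve, or a cone (with empty vertex if $n=3$) over a ruled surface in a $3$-space.
\end{theo}

\begin{proof}
Fix a finite set of more than $d^6/(d-1)$ TRI hyperplanes. They cut a general solid $\Sigma$ in distinct TRI planes of
the irreducible surface $G=F\cap\Sigma$. Suppose that $G$ contains finitely many lines. These are isolated solutions of
equations of degree at most $d$ in four parameters, so there are at most $d^4$ of them, as observed in \cite{Kol}. The
lines meeting a given line depend on three parameters, so in the same way each line of $G$ meets at most $d^3$ others.
Every TRI plane accounts for $d(d-1)$ ordered pairs of intersecting lines, so there are at most $d^6/(d-1)$ TRI planes,
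a contradiction. Hence $G$ contains infinitely many lines.

Suppose that $G$ is a cone for general $\Sigma$. Let $B$ be the intersection of two components of a TRI section of $F$.
Then $\dim B=n-3$, and $B\cap\Sigma$ is the vertex of $G$. So a general point of $B$ has multiplicity $d$ on $F$, and $F$
is a cone with vertex $B$.

Otherwise we may assume $n\geq4$. By Lemma~\ref{ruled}, two of our hyperplanes meet in a subspace $A$ such that
$A\cap\Sigma$ is a directrix of $G$ for general $\Sigma$. Then $A$ is a component of a TRI section, so $F$ is smooth at a
general point of $A$. A plane through a directrix meets $G$ in a union of lines, so a general hyperplane through $A$ meets
$F$ in a union of $(n-2)$-spaces. Thus $F$ is swept out by an irreducible one-parameter family of $(n-2)$-spaces $\Pi_t$,
where $B_t=\Pi_t\cap A$ is a hyperplane of $A$ for general $t$. If $B_t$ is constant, then $F$ is a cone with vertex
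$B_t$. So suppose that the $B_t$ form a curve in the dual space of $A$.

If a smooth point of $F$ lies on $B_t$ and on $B_{t'}\neq B_t$, then its tangent hyperplane contains $A$, $\Pi_t$ and
$\Pi_{t'}$. A hyperplane contains only finitely many $\Pi_t$, so such pairs $(t,t')$ form a family of dimension at most
one. As $\dim(B_t\cap B_{t'})=n-4$, a general point of $A$ lies on only one $B_t$. Hence the curve has degree one, and
the $B_t$ share a subspace of dimension $n-4$. So $F$ is a cone with this vertex, and its base is swept out by lines.
\end{proof}

The bound is asymptotically exact. For $r$ a power of $p$, the Hermitian surface of degree $d=r+1$ is not ruled and has
$(r^2+1)(r^3+1)=(1+o(1))d^5$ TRI planes. The absolute bound suggested as a possibility in \cite{DST} does not exist: if
$p\nmid d$ and $m_1,\dots,m_d$ are general linear forms in $X_2,X_3,X_4$, then $X_0^d+X_1^d+m_1\cdots m_d=0$ is
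irreducible, is not a cone, and has at least $2d$ TRI hyperplanes. Finally, the components of a TRI section have to be
distinct, as they are in the direction problem. The cubic $X_0^2X_2+X_0X_1X_3+X_1^2X_4=0$ is not a cone, yet its equation
splits, with a repeated factor, on every hyperplane $X_1=cX_0$.

\section{An application}

Let $q>2$ be even, and let $\KK$ be a maximal arc of degree at least $2$ in the plane at infinity of $\ag(3,q)$. The affine
points and the affine lines with direction in $\KK$ form the partial geometry $T_2^*(\KK)$, which is a generalized
quadrangle when $\KK$ is a hyperoval. Its {\it partial ovoids} are the point sets determining no direction of $\KK$, and
its {\it ovoids} are the partial ovoids of size $q^2$. In \cite{DST} it was shown that partial ovoids of size $q^2-2$
extend to ovoids. Every point of $\KK$ lies on $q+1$ secants, so Theorem~\ref{frob}(b) with $p=2$ applies whenever
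$\eps\leq q/2+1$.

\begin{cor}
Every partial ovoid of $T_2^*(\KK)$ with at least $q^2-q/2-1$ points is contained in an ovoid.
\end{cor}

\end{document}
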